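\documentclass[twocolumn,aps,pra,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Analogue Penrose process with full backreaction in rotating acoustic black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotating acoustic black holes bring the Penrose process into the laboratory, but its energy balance has been treated on a prescribed metric. Here we derive that balance from the nonlinear fluid equations. We obtain a first law, and a sharp bound on the extractable energy at a given drain rate. The bound covers inflows without symmetry that may contain waves, vortices and shocks. For a draining bathtub in a condensate or in shallow water, with sound speed $c$, drain parameter $A$ and circulation parameter $B$, a device that stays outside the horizon of the non-rotating state extracts at most $c^2(1-A/\sqrt{A^2+B^2})$ per unit mass, and this value is attained. Backreaction also produces a threshold that test fields do not have. Although every rotating bathtub superradiates, weak sound yields a net gain at fixed drain rate for $B/A>5\sqrt7/9$, and cannot do so for $B/A<5\sqrt7/9$.
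\end{abstract}

\maketitle

\section{Introduction}

Sound in a moving fluid obeys the wave equation of a curved spacetime~\cite{Unruh1981}, a fact that has turned several effects of black hole physics into laboratory problems~\cite{Barcelo2011}. The standard rotating model is a vortex with a sink, known as the draining bathtub~\cite{Visser1998}. Its superradiance was predicted in Ref.~\cite{Basak2003} and observed in water~\cite{Torres2017}. The outward flux of wave energy at the horizon has recently been measured in a lattice simulation~\cite{Flachi2026}.

In general relativity, the yield of the Penrose process~\cite{Penrose1971} is limited by the irreducible mass~\cite{Christodoulou1970}. An analogue process based on vortex-antivortex pairs was proposed in Ref.~\cite{Solnyshkov2019}. Ma, Solano, Jia and C\'eleri~\cite{Ma2022} described it through the Komar mass $M$ and angular momentum $J$ of the acoustic metric (see also Ref.~\cite{BasakKomar}). They obtained $\delta J<\delta M/\Omega_h$ for test particles and, by holding the horizon fixed, a maximal extractable energy. They concluded that the laws of black hole thermodynamics cannot be established in this setting. First laws are known for non-rotating flows that are mapped to two-dimensional gravity~\cite{Cadoni2005,Mignemi2005,Zhang2016}. As for backreaction on a draining vortex, Patrick \emph{et al.}~\cite{Patrick2021} computed and measured the initial rate at which waves lower the water level, and left the calculation of the final state open.

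In this paper we replace the test particle and the prescribed metric by solutions of the Euler equations. We derive a first law and an irreducible mass for the rotating acoustic black hole, and we determine the maximal extractable energy as a function of how close to the hole the extracting device may act. The value of Ref.~\cite{Ma2022} turns out to be the end point at which the device touches the original horizon. We also prove the inequality between energy and angular momentum at finite amplitude, with an exact remainder.

In addition, we show that a process which preserves the circulation, as sound does, obeys a stronger inequality. At fixed drain rate such a process needs a minimum rotation to give a net gain. We find this threshold exactly for weak sound in the draining bathtub, together with the shift of the fluid level in the periodic state.

Several of our tools come from hydraulics. These are the principle that critical flow minimizes the specific energy, its use for swirling and rotating flows~\cite{Binnie1948,Gill1977}, and the idea of bounding transport through a section without flow reversal~\cite{Killworth1993}. Obtaining a second-order balance from first-order horizon data follows the spirit of Ref.~\cite{Sorce2017}.

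Section~\ref{metric} describes the stationary flows and their first law. Section~\ref{penrose} derives the limits on energy extraction, and Sec.~\ref{conclusion} discusses their scope. The Appendix constructs the nonlinear waves which show that the threshold is sharp.

\section{The acoustic black hole}\label{metric}

We consider a planar, inviscid, barotropic fluid with a smooth pressure law $p(\rho)$ such that $c^2=p'>0$ and $p''\ge0$. The enthalpy satisfies $h'=c^2/\rho$, and we define
\begin{equation}
\gamma=1+\frac{\rho p''}{p'},\qquad \beta=\frac{\gamma-1}{\gamma+1},\qquad \alpha^2=1+2\beta .
\end{equation}
Shallow water and a condensate in the hydrodynamic limit have $\gamma=2$ and $h=c^2\propto\rho$. The fluid moves in a fixed smooth trap $V(r)$ and is removed at a radius $r_d>0$. We write
\begin{equation}
\mathbf v=-u\hat r+v\hat\phi,\quad j=\rho u,\quad H=h+\frac{u^2+v^2}{2}+V .
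\end{equation}
The inward flux densities of mass, angular momentum and energy through a circle are $j$, $jrv$ and $jH$.

A steady axisymmetric inflow has three constants,
\begin{equation}\label{steady}
Q=2\pi r\rho u,\qquad B=rv,\qquad \mu=H,
\end{equation}
and we take $B\ge0$. Sound propagates on the metric~\cite{Barcelo2011}
\begin{equation}\label{ds}
\dd s^2=\frac{\rho^2}{c^2}\left[-c^2\dd t^2+(\dd r+u\dd t)^2+(r\dd\phi-v\dd t)^2\right].
\end{equation}
We call a smooth flow of this kind an acoustic black hole if $u>c$ for $r_d\le r<r_h$, $u<c$ for $r>r_h$, and the surface gravity $\kappa=\partial_r(c-u)|_{r_h}$ is positive. The horizon has angular velocity $\Omega_h=B/r_h^2$. We measure rotation and surface gravity by
\begin{equation}
b=\frac{\Omega_hr_h}{c_h},\qquad k=\frac{\kappa r_h}{c_h}.
\end{equation}

\subsection{The first law}

By Eq.~\eqref{steady}, the profile $\rho(r)$ is a level curve $\Phi=\mu$ of
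\begin{equation}
\Phi(r,\rho)=h(\rho)+\frac{Q^2}{8\pi^2r^2\rho^2}+\frac{B^2}{2r^2}+V(r).
\end{equation}
The derivative $\Phi_\rho=(c^2-u^2)/\rho$ vanishes at the horizon, and hence so does $\Phi_r=-\Phi_\rho\rho'$. The horizon is therefore a critical point of $\Phi$. Differentiating $\Phi=\mu$ twice along the profile, we find there
\begin{equation}
\Phi_{rr}\Phi_{\rho\rho}-\Phi_{r\rho}^2=-(\Phi_{r\rho}+\Phi_{\rho\rho}\rho')^2=-\frac{4c_h^2\kappa^2}{\rho_h^2}.
\end{equation}
The critical point is thus a nondegenerate saddle. By the Morse lemma with parameters, the black hole belongs to a smooth family labelled by $(Q,B)$, on any compact range of radii. Since $\mu$ is the critical value, $\delta\mu=\Phi_Q\delta Q+\Phi_B\delta B$. This is the first law,
\begin{equation}\label{first}
\delta\mu=\frac{c_h^2}{Q}\,\delta Q+\Omega_h\,\delta B .
\end{equation}
The roles of mass and angular momentum are played by $\mu$ and $B$, which are the energy and angular momentum swallowed per unit mass of fluid. The drain rate $Q$ takes the place of the area. It equals $c_h^2$ times the length of the horizon in the metric~\eqref{ds}.

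\subsection{Mass and angular momentum of the draining bathtub}

The draining bathtub has constant density, $u=A/r$ and $v=B/r$. Its horizon and ergosphere lie at $r_h=A/c$ and $r_e=\sqrt{A^2+B^2}/c$, so that $b=B/A$ and $k=1$. It solves Eq.~\eqref{steady} precisely when, up to a constant,
\begin{equation}\label{trap}
V=-\frac{K}{2r^2},\qquad K=A^2+B^2 .
\end{equation}
A given apparatus therefore fixes $A^2+B^2$. From $Q=2\pi\rho A$ and $\mu=h(\rho)$ we obtain the mass formula
\begin{equation}\label{mass}
\mu(Q,B)=h\!\left(\frac{Q}{2\pi\sqrt{K-B^2}}\right).
\end{equation}
We call $\mu_i=\mu(Q,0)$ the irreducible mass. For $\gamma=2$, Eq.~\eqref{mass} takes a form close to Christodoulou's,
\begin{equation}
\mu^2=\mu_i^2+\frac{(\mu B)^2}{K}.
\end{equation}

The Komar quantities of Ref.~\cite{Ma2022} are $M=c(A^2+B^2)/2A^2$ and $J=B/4c$. In fluid terms, $cM$ is the specific kinetic energy at the horizon and $4cJ$ is the specific angular momentum. That work varies $B$ at fixed $A$ and $c$, which by Eq.~\eqref{trap} requires a change of the trap. The variation also gives $\delta M/\Omega_h=4\,\delta J$. This satisfies $\delta J<\delta M/\Omega_h$ only for $\delta B>0$, whereas extraction has $\delta B<0$. For these reasons we work with the conserved fluxes of the fluid.

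\section{Analogue Penrose process with backreaction}\label{penrose}

We fix a black hole $(Q,B,\mu)$ and a radius $R\ge r_h$. All devices, such as wave makers, stirrers and pumps, act at $r>R$, and nothing else is assumed about them. A \emph{process} is a steady or time-periodic, piecewise smooth solution of the Euler equations in $r_d\le r\le R$ with three properties:
\begin{enumerate}
\item its discontinuities do not create energy;
\item there is no backflow, $u\ge0$;
\item its mean drain rate is $Q$.
\end{enumerate}
Neither symmetry nor smallness is required, and vorticity is allowed. Any smooth process can be continued beyond $R$: we extend $\rho$ and $v$, integrate the continuity equation for $u$, and read off the force from the momentum equation.

The third property describes a tank fed by a pump of constant rate. It makes the energy balance independent of the zero of $V$. It also excludes the work that an ordinary turbine could obtain by throttling a non-rotating drain.

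Let $\av{\cdot}$ denote the average over time and over a circle of radius $r$, and define
\begin{equation}
\ell=\frac{\av{jrv}}{\av j},\qquad e(r)=\frac{\av{jH}}{\av j}.
\end{equation}
The contents of every annulus are periodic. The conservation laws then imply that $\av j=Q/2\pi r$, that $\ell$ is independent of $r$, and that $e(r)$ is nondecreasing. We set
\begin{equation}
\Delta e=e(R)-\mu,\qquad \Delta\ell=\ell-B,\qquad w=-\Delta e .
\end{equation}
The quantity $w$ is the extracted energy per unit mass. The power $Qw$ is no longer swallowed by the hole, and appears outside as work, radiation, heat, or a saving in the energy supplied by the pump.

\subsection{The maximal extractable energy}\label{secmax}

For $j>0$, the function $h(\rho)+j^2/2\rho^2$ has derivative $(\rho^2c^2-j^2)/\rho^3$, and $\rho c$ increases from $0$ to $\infty$. It therefore has a unique minimum $\mathcal E(j)$, at the sonic density $\rho_*(j)$ defined by $\rho_*c_*=j$. We have $\mathcal E'=c_*^2/j$ and $\dd\ln c_*^2/\dd\ln j=2\beta_*$. Hence $G(j)=j\mathcal E(j)$ satisfies
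\begin{equation}\label{convex}
G''(j)=\frac{\alpha_*^2c_*^2}{j}>0 .
\end{equation}
Since $h$ diverges at most logarithmically as $\rho\to0$, $G$ extends continuously by $G(0)=0$.

On each circle, $j\ge0$ gives $jH\ge G(j)+jv^2/2+jV$. The Jensen and Cauchy--Schwarz inequalities give
\begin{equation}
\av{G(j)}\ge G(\av j),\qquad \av{jv^2}\av j\ge\av{jv}^2 .
\end{equation}
Dividing by $\av j$ and using $e(R)\ge e(r)$, we conclude that \emph{every process satisfies}
\begin{equation}\label{main}
\begin{split}
e(R)&\ge\max_{r_d\le r\le R}U_\ell(r),\\
U_\ell(r)&=V(r)+\frac{\ell^2}{2r^2}+\mathcal E\!\left(\frac{Q}{2\pi r}\right).
\end{split}
\end{equation}
Equality forces $j$ and $v$ to be constant, and $u=c$, on a maximizing circle.

\emph{The bound~\eqref{main} is the best possible for every $\ell$ and $R$.} To see this, take any $\mu'>\max U_\ell$. The function $h+j^2/2\rho^2$ decreases from $\infty$ to $\mathcal E(j)$ on $0<\rho<\rho_*$. Equations~\eqref{steady} with constants $(Q,\ell,\mu')$ therefore have a smooth supersonic solution on $[r_d,R]$, and this is a process with $e=\mu'$.

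Suppose that a stationary black hole with parameters $(Q,\ell)$ has its horizon in the annulus. It is itself a process, and its $e$ equals $U_\ell$ at that horizon. In this case Eq.~\eqref{main} reads
\begin{equation}\label{penroseineq}
e(R)\ge\mu(Q,\ell).
\end{equation}
No inflow delivers less energy than the stationary black hole with the same fluxes of mass and angular momentum. Note also that $U_\ell\ge U_0$, so a hole with $B=0$ always has $w\le0$.

For the bathtub trap~\eqref{trap},
\begin{equation}
U_0'(r)=\frac{K-r^2c_*^2}{r^3},\qquad rc_*=\frac{Q}{2\pi\rho_*},
\end{equation}
and $rc_*$ increases with $r$. Let $\rho$ and $c$ denote the constants of the undisturbed bathtub. Then $U_0$ rises to a single maximum $\mu_i=h(\rho_i)$ at $r=r_i$, where
\begin{equation}
\rho_i=\rho\,\frac{r_h}{r_e},\qquad r_i=\frac{\sqrt K}{c(\rho_i)}\ge r_e .
\end{equation}
The radius $r_i$ is the horizon of the non-rotating bathtub with the same drain rate. Minimizing Eq.~\eqref{main} over $\ell$, we find that \emph{the supremum of the extracted energy over all processes is}
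\begin{equation}\label{wmax}
w_{\max}(R)=h(\rho)-U_0\big(\min\{R,r_i\}\big).
\end{equation}
It decreases strictly on $r_h\le R\le r_i$, between the values
\begin{align}
w_{\max}(r_h)&=\frac{c^2B^2}{2A^2},\label{wtouch}\\
w_{\max}(R\ge r_i)&=h(\rho)-h\!\left(\rho\,\frac{r_h}{r_e}\right).\label{wfree}
\end{align}

Equation~\eqref{wtouch} is the maximal energy of Ref.~\cite{Ma2022}, multiplied by the factor $c$ that converts $M$ into an energy per unit mass. That value is thus a true upper bound for the fluid, but it can be approached only when $R\to r_h$. For $R<r_i$ the limiting flow is sonic at $R$ itself, so the device holds the horizon in place. When the horizon is free to expand to $r_i$, the limit is Eq.~\eqref{wfree}. For $\gamma=2$ it becomes
\begin{equation}\label{wbec}
w_{\max}=\mu-\mu_i=c^2\left(1-\frac{A}{\sqrt{A^2+B^2}}\right).
\end{equation}
This stays below $c^2$, while Eq.~\eqref{wtouch} grows without bound with $B/A$.

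The value~\eqref{wfree} is attained by the non-rotating bathtub of density $\rho_i$. Outside $R$ it can be joined to the original flow by raising the density from $\rho_i$ to $\rho$ and $rv$ from $0$ to $B$ at constant $Q$. The joining region has $u<c$ and contains the total vorticity $2\pi B$. This is the distribution of circulation left when antivortices are swallowed and their partners are kept outside, as in Refs.~\cite{Solnyshkov2019,Ma2022}.

\subsection{Energy and angular momentum at finite amplitude}\label{secfinite}

We return to a general trap and work on the fixed circle $r=r_h$, in units $r_h=c_h=\rho_h=1$. The undisturbed values there are $j=1$ and $v=b$. From now on $\delta$ denotes the exact deviation from the undisturbed flow, and $\gamma,\beta,\alpha$ take their horizon values. Define
\begin{equation}\label{D}
\begin{split}
\mathcal D={}&j\left[h+\tfrac12u^2-\mathcal E(j)\right]+\tfrac12j\,\delta v^2\\
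&+\left[G(j)-G(1)-G'(1)\,\delta j\right].
\end{split}
\end{equation}
Each of the three terms is nonnegative. Completing the square in $v$ gives
\begin{equation*}
jH-bjv=\mathcal D+G(1)+G'(1)\,\delta j+j\left(V-\tfrac12b^2\right).
\end{equation*}
We average this identity, using $\av{\delta j}=0$ and $\mu=G(1)+b^2/2+V$, and obtain
\begin{equation}\label{identity}
e(r_h)-\mu=b\,\Delta\ell+\av{\mathcal D}.
\end{equation}
In ordinary units, \emph{every process therefore satisfies}
\begin{equation}\label{second}
\Delta e\ge\Omega_h\,\Delta\ell .
\end{equation}
This is the inequality of Ref.~\cite{Ma2022} with backreaction included to all orders. By the first law, the coefficient $\Omega_h$ cannot be changed.

Sound obeys a further constraint. By Kelvin's theorem, a smooth flow driven by potential forces keeps its circulation $2\pi B$. Whenever $\av{\delta v}=0$ we have
\begin{equation}\label{dl}
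\Delta\ell=\av{\delta j\,\delta v},
\end{equation}
so the extracted angular momentum is of the same order as the loss $\av{\mathcal D}$.

To compare the two, let $p\propto\rho^\gamma$ with $1\le\gamma\le3$, and suppose that $j\ge\vartheta\av j$ on the circle for some $0<\vartheta\le1$. The last bracket of Eq.~\eqref{D} equals $G''(\zeta)\,\delta j^2/2$ with $\zeta$ between $1$ and $j$. By Eq.~\eqref{convex}, $G''(\zeta)=\alpha^2\zeta^{2\beta-1}$, where $0\le2\beta\le1$. For $j\ge1$ this gives $jG''(\zeta)\ge\alpha^2j^{2\beta}\ge\alpha^2$. For $j<1$ it gives $jG''(\zeta)\ge\alpha^2j\ge\alpha^2\vartheta$. Hence
\begin{equation}
\mathcal D\ge\frac{j\,\delta v^2}{2}+\frac{\alpha^2\vartheta\,\delta j^2}{2j}\ge\alpha\sqrt\vartheta\,|\delta j\,\delta v| .
\end{equation}
Under these assumptions, \emph{every process that preserves the mean circulation at $r_h$ satisfies}
\begin{equation}\label{strong}
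\Delta e\ge\Omega_h\,\Delta\ell+\alpha\sqrt\vartheta\,\frac{c_h}{r_h}\,|\Delta\ell| .
\end{equation}
In particular, it extracts no energy if $b\le\alpha\sqrt\vartheta$. Processes that change the circulation have no such threshold, as Eq.~\eqref{wfree} shows.

\subsection{The threshold for extraction by sound}\label{secsound}

We call a process a \emph{sound process} if it is $C^1$ and irrotational, with circulation $2\pi B$. Its size $\eta$ is the supremum, on the circle $r=1$, of $\delta\rho$, $\delta u$, $\delta v$ and their first derivatives in $t$, $r$ and $\phi$, in absolute value. We now evaluate Eq.~\eqref{identity} for small $\eta$, with error terms that are uniform in the period and in the wave numbers.

There is a single-valued potential $\psi$ with $\delta\mathbf v=\nabla\psi$ and $\delta H=-\psi_t$. On the circle we put $D=\partial_t+b\,\partial_\phi$ and use the variables $y=(\delta v,Y,X)$, where
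\begin{equation}
\delta v=\psi_\phi,\qquad Y=-D\psi,\qquad X=-\psi_r-\beta Y .
\end{equation}
Up to $O(|y|^2)$, both $Y=\delta H-b\,\delta v$ and $\delta j$ equal $\delta\rho+\delta u$. To the same accuracy,
\begin{equation*}
\rho-\rho_*(j)=\delta\rho-\frac{2\,\delta j}{\gamma+1}=-X .
\end{equation*}
The second derivative of $h+j^2/2\rho^2$ with respect to $\rho$ is $\gamma+1$ at $\rho=j=1$, and $G''(1)=\alpha^2$. A smooth flow has $e(R)=e(r_h)$, so Eqs.~\eqref{D}, \eqref{identity} and \eqref{dl} give
\begin{equation}\label{quad}
\begin{split}
\Delta e&=\|y\|^2+b\av{Y\delta v}+O(\eta\|y\|^2),\\
\|y\|^2&=\tfrac12\av{\delta v^2+\alpha^2Y^2+(\gamma+1)X^2}.
\end{split}
\end{equation}

The three variables are not independent, because the horizon is a characteristic surface. The linear part of the continuity equation is
\begin{equation*}
\rho^{-1}\nabla\cdot(\rho\nabla\psi)=(\partial_t+\mathbf v\cdot\nabla)\,c^{-2}(\partial_t+\mathbf v\cdot\nabla)\psi ,
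\end{equation*}
with undisturbed coefficients. The full equation is quasilinear, so its remaining terms are $O(\eta|y|)$ on the circle. There the background has $u'=-1-\rho'$ and $c'=(\gamma-1)\rho'/2=\beta(k-1)$. The terms in $\psi_{rr}$ cancel and leave
\begin{equation*}
\begin{split}
2(k+D)\psi_r={}&D^2\psi-\psi_{\phi\phi}+2b\psi_\phi\\
&+2\beta(k-1)D\psi+O(\eta|y|).
\end{split}
\end{equation*}
The linear part of this relation is the usual regularity condition at a sonic throat~\cite{Marble1977}, and for $k=1$ it agrees with the horizon expansion of Ref.~\cite{Patrick2021}. In our variables it reads
\begin{equation}\label{transport}
\begin{split}
2(k+D)X={}&\partial_\phi\delta v+(1-2\beta)DY\\
&-2(b\,\delta v+\beta Y)+O(\eta|y|).
\end{split}
\end{equation}

We expand in the modes $e^{i(m\phi-\omega t)}$ and set $\sigma=\omega-mb$. The exact relation $\partial_t\delta v=-\partial_\phi\delta H$ shows that each mode with $(m,\omega)\neq(0,0)$ has an amplitude $a$ such that the coefficients of $\delta v$, $\delta H$ and $Y$ are $ma$, $\omega a$ and $\sigma a$. By Eq.~\eqref{transport}, the coefficient of $X$ is
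\begin{equation}
\frac{i[m^2-(1-2\beta)\sigma^2]-2(bm+\beta\sigma)}{2(k-i\sigma)}\,a .
\end{equation}
Because $|k-i\sigma|\ge k$, the error in these coefficients has root-sum-square $O(\eta\|y\|)$. The constant mode of $y$ is equally small. Indeed $\av{\delta v}=0$, the condition $\av{\delta j}=0$ gives $\av Y=O(\|y\|^2)$, and the average of Eq.~\eqref{transport} then bounds $\av X$. Parseval's identity turns Eq.~\eqref{quad} into
\begin{equation}\label{modes}
\Delta e=\sum|a|^2(N+bm\sigma)+O(\eta\|y\|^2),
\end{equation}
where $\sum|a|^2N=[1+O(\eta)]\|y\|^2$ and
\begin{equation}\label{N}
\begin{split}
N={}&\tfrac12(m^2+\alpha^2\sigma^2)\\
&+\frac{\gamma+1}{8}\,\frac{[m^2-(1-2\beta)\sigma^2]^2+4(bm+\beta\sigma)^2}{k^2+\sigma^2}.
\end{split}
\end{equation}

Only modes with $m\sigma<0$ can contribute negatively. For these we write $\sigma=-sm$ with $s>0$. In the bathtub $k=1$, and $N/m^2$ is the weighted mean
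\begin{equation}\label{mean}
\frac{N}{m^2}=\frac{n_0(s)+\sigma^2n_\infty(s)}{1+\sigma^2}
\end{equation}
of the two functions
\begin{align}
n_0&=bs+\tfrac12\left[1+b^2+\gamma(b-s)^2\right],\\
n_\infty&=\frac{(\gamma+5)s^2}{8}+\frac{\gamma-1}{4}+\frac{\gamma+1}{8s^2}.
\end{align}
From $\gamma\ge1$ and $b^2+(b-s)^2\ge s^2/2$ we get $n_0\ge(b+2^{-1/2})s$. For the second function,
\begin{equation*}
\frac{\dd}{\dd s}\frac{n_\infty}{s}=\frac{(s^2+1)\left[(\gamma+5)s^2-3(\gamma+1)\right]}{8s^4}.
\end{equation*}
Thus $n_\infty/s$ is smallest at $s_c^2=3(\gamma+1)/(\gamma+5)$, where it equals
\begin{equation}\label{bc}
b_c=\frac{2\gamma+1}{3}\sqrt{\frac{\gamma+5}{3(\gamma+1)}} .
\end{equation}

Suppose that $b<b_c$, and let $b_1=\min\{b_c,b+2^{-1/2}\}>b$. Equation~\eqref{mean} gives $N\ge b_1|m\sigma|$ whenever $m\sigma<0$. Hence $N+bm\sigma\ge(1-b/b_1)N$ for every mode, and
\begin{equation}
\Delta e\ge\left[1-b/b_1-O(\eta)\right]\|y\|^2 .
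\end{equation}

Suppose instead that $b>b_c$. For any $k$, we have $N/m^2\to n_\infty(s)$ as $m\to\infty$ at fixed $s$. So $N+bm\sigma<0$ for $s=s_c$ and some finite $m$. The Appendix constructs, for any $m\ge1$ and $s>0$, exact sound processes of size $O(\epsilon)$ with $R>r_h$ and
\begin{equation}\label{wave}
\Delta e=\frac{\epsilon^2}{2m^2}(N+bm\sigma)+O(\epsilon^3).
\end{equation}
These have $w>0$ for small $\epsilon$.

We have proved the following. \emph{In a draining bathtub with $B/A<b_c$, there is an $\eta_0>0$ such that no sound process of size below $\eta_0$ extracts energy. If $B/A>b_c$, then for some $R>r_h$ there are arbitrarily weak sound processes that do.} For a condensate or shallow water,
\begin{equation}
b_c=\frac{5\sqrt7}{9}\approx1.47 .
\end{equation}
The second statement holds in every trap, with $b$ in place of $B/A$.

The same waves show that \emph{the constant $\alpha$ in Eq.~\eqref{strong} is the largest one valid for all traps.} Every $k\ge1$ occurs, since we may choose a nondecreasing profile with $\rho'(1)=2(k-1)/(\gamma+1)$ and define $V$ by Eq.~\eqref{steady}. For $m=1$ and $s=1/\alpha$, we have $N+bm\sigma\to1-b/\alpha$ as $k\to\infty$. For each $b>\alpha$ there is then a trap in which sound extracts energy with $\vartheta$ arbitrarily close to $1$.

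The threshold does not conflict with superradiance, which occurs for every $b>0$. For a sound process we have exactly
\begin{equation}\label{split}
\Delta e=\av{\delta j\,\delta H}+\av{\delta H}.
\end{equation}
To leading order the first term is $\sum|a|^2\omega\sigma$. This is the energy flux of a test field, and it is negative for $0<\omega<m\Omega_h$. The second term is the backreaction, and it is of the same order. It is independent of $r$, because $\nabla H=-\partial_t\mathbf v$ has zero time average. It is therefore the change in the head needed to maintain the drain rate.

By Eq.~\eqref{modes}, $\av{\delta H}=\sum|a|^2(N-\sigma^2)$ to leading order. For the bathtub with $\gamma=2$,
\begin{equation}\label{level}
\begin{split}
N-\sigma^2={}&\frac{m^2(1+b^2)+2bm\omega}{2(1+\sigma^2)}\\
&+\frac{(3m^2-\sigma^2)(m^2+\sigma^2)}{8(1+\sigma^2)} .
\end{split}
\end{equation}
In shallow water, $\av{\delta H}$ in our units is the relative shift of the still-water level. It is negative for axisymmetric waves and at high frequency, which is the sign observed in Ref.~\cite{Patrick2021}. Below the threshold, a superradiant wave raises the level by more than enough to cancel its own gain.

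\section{Conclusion and Discussion}\label{conclusion}

The fluid equations provide the dynamical laws that the acoustic metric lacks. They give the first law~\eqref{first}, the sharp inequality~\eqref{main}, and the maximal yield~\eqref{wmax} of the analogue Penrose process. They also distinguish two ways of extracting energy. A change of circulation gives a net gain from every rotating bathtub and reaches the irreducible mass. Weak sound gives a net gain above the rotation~\eqref{bc} and none below it.

These statements concern the hydrodynamic regime at fixed mean drain rate, with no backflow inside $R$. Viscosity and quantum pressure are not included. They should matter close to the threshold, which is approached by modes of large $m$. We have not studied the stability of the optimal flows or the transient that sets them up. The case $b=b_c$ remains open, as does extraction by large-amplitude sound in the bathtub for $\alpha\sqrt\vartheta<b<b_c$.

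Both terms of Eq.~\eqref{split} can be measured, one as a wave flux and the other as a level. Flows whose horizon lies away from the sink, such as those of Ref.~\cite{Flachi2026}, seem well suited to a test of Eq.~\eqref{modes}.

\appendix

\section{Nonlinear rotating waves across the horizon}

We fix an integer $m\ge1$ and $s>0$, and seek irrotational flows that depend on $r$ and $\chi=\phi-(b-s)t$. The momentum equation reduces to $H-(b-s)rv=\mathrm{const}$. We give the constant its undisturbed value. This determines $\rho$ in terms of $(r,u,v)$ and gives $Y=-s\,\delta v$ on $r=1$. With $q=v-(b-s)r$, the remaining equations are
\begin{equation}\label{sys}
\partial_r(rv)+\partial_\chi u=0,\qquad \partial_r(r\rho u)=\partial_\chi(\rho q).
\end{equation}
Their characteristic slopes $\lambda=\dd r/\dd\chi$ satisfy
\begin{equation}\label{char}
(c^2-q^2)\lambda^2-2uqr\lambda+(c^2-u^2)r^2=0 .
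\end{equation}
At the undisturbed horizon the two families are distinct. The first has $\dd\chi/\dd r=(1-s^2)/2s$. The second is tangent to the horizon, with $\lambda=\nu(r-1)+O((r-1)^2)$ on the background, where $\nu=k/s>0$.

A strictly hyperbolic $2\times2$ system can be diagonalized locally by Riemann invariants. We choose invariants $\xi_1,\xi_2$, depending on $(r,u,v)$, that vanish on the background. On $r=1$ their linear parts can be taken as
\begin{equation*}
\xi_1=\delta v,\qquad \xi_2=X-\frac{1-(1-2\beta)s^2}{2s}\,\delta v .
\end{equation*}
The second characteristic equation on $r=1$ is Eq.~\eqref{transport} with $D=s\,\partial_\chi$. Its linear part is $\partial_\chi\xi_2+\nu\xi_2=P\xi_1$, with a constant $P$.

We rescale by $r=1+xd$ and $\xi=\epsilon z$, where $|x|\le1$ and $0<\epsilon\le d^2$. The system becomes
\begin{equation}\label{scaled}
\begin{split}
\partial_xz_1+g_1\,\partial_\chi z_1&=f_1,\\
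\partial_\chi z_2+(\nu x+g_2)\,\partial_xz_2+\nu z_2&=Pz_1+f_2 .
\end{split}
\end{equation}
Here $g_i$ and $f_i$ are smooth functions of $(x,z)$. For bounded $z$, the functions $g_1$ and $f_1$ are $O(d)$, $g_2$ is $O(d+\epsilon/d)$, and $f_2$ is $O(d+\epsilon)$. All four are thus $O(d)$, and so are their derivatives.

We solve Eq.~\eqref{scaled} by iteration on the set of functions that are $2\pi$-periodic in $\chi$ and have $\|z\|_{C^3}\le L$. Given such a function, we insert it into $g_i$ and $f_i$ and solve the resulting linear equations for $\tilde z$. The first is integrated along its characteristics from $\tilde z_1(0,\chi)=\cos m\chi$. The second has the unique periodic solution
\begin{equation}
\tilde z_2(x,\chi)=\int_0^\infty e^{-\nu\tau}(P\tilde z_1+f_2)(x_\tau,\chi-\tau)\,\dd\tau ,
\end{equation}
where $\dd x_\tau/\dd\tau=-(\nu x_\tau+g_2)$ and $x_0=x$.

For small $d$ these backward characteristics stay in $|x|\le1$, and $\partial_x(\nu x+g_2)\ge\nu/2$. Their variational equations are then damped, so the derivatives of $x_\tau$ with respect to $(x,\chi)$, up to third order, are bounded uniformly in $\tau$. It follows that $\|\tilde z\|_{C^3}\le C_0+C_Ld$, with $C_0$ independent of $L$. The difference of the images of two functions $z$ and $z'$ solves the same linear equations, with zero data and with sources bounded by $C_Ld\,\|z-z'\|_\infty$.

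We take $L=2C_0$ and then fix $d$ small. The iteration preserves the set and contracts in the supremum norm. By interpolation it converges in $C^2$ to a solution of Eq.~\eqref{scaled}. The contraction is uniform for nearby backgrounds, so the solution depends continuously on $(Q,B)$.

For $r_d\le r\le1-d$ the background has $u>c$. By Eq.~\eqref{char}, the system~\eqref{sys} is then strictly hyperbolic with $r$ as evolution variable. For such systems, periodic data that are sufficiently close in the Sobolev space $H^2$ to those of a smooth solution give a $C^1$ solution on the same compact interval~\cite{Kato1975}. Our data at $r=1-d$ deviate by $O(\epsilon)$ in $C^2$. For small $\epsilon$ the wave therefore extends to $r_d$ with $u>0$, and we may take $R=1+d/2$.

It remains to adjust the drain rate and the circulation. On $r=1$ we have $\xi_1=\epsilon\cos m\chi$, and the second characteristic equation shows that $\xi_2$ is a harmonic of the same order $m$, up to $O(\epsilon^2)$. The means of $\delta v$ and $\delta j$ are thus $O(\epsilon^2)$. A wave built on a nearby background $\Pi'=(Q',B')$ consequently has parameters $F(\Pi')=\Pi'+O(\epsilon^2)$, with $F$ continuous.

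Let $\Pi=(Q,B)$. The map $\Pi'\mapsto\Pi+\Pi'-F(\Pi')$ sends a small closed disc around $\Pi$ into itself. By Brouwer's theorem it has a fixed point, which satisfies $F(\Pi')=\Pi$ and $\Pi'-\Pi=O(\epsilon^2)$. The corresponding wave is a sound process for the given black hole, of size $O(\epsilon)$. On the horizon circle it consists, up to $O(\epsilon^2)$, of one mode and its conjugate, with $|a|=\epsilon/2m$ and $\sigma=-sm+O(\epsilon^2)$. Equation~\eqref{modes} then gives Eq.~\eqref{wave}.

\end{document}
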